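\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\bigl\langle #1 \bigr\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[On the optimal position of a convex body]{On the optimal position of a convex body with respect to torsional rigidity and principal frequency}
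\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the images of a convex body $K\subset\R^n$ under linear maps of determinant one, consider those of largest torsional rigidity. We prove that this position of $K$ is unique up to rotations, and that it is characterized by isotropy of the gradient of the torsion function. No symmetry or smoothness is assumed. The same holds for the best constants of all the embeddings $H^1_0\subset L^q$ with $1\le q\le 2$. For $q=2$, that is, for the first Dirichlet eigenvalue, uniqueness was recently deduced by Faifman and Polterovich from a log-convexity property. We establish a stronger convexity property for every $q$. It gives a dimension-free reverse form of an inequality of P\'olya. This is new for the eigenvalue as well, and in that case its exponent $2/3$ is optimal. Following a scheme used by Bochi for maximal intersection ellipses, we estimate the second derivative along a diagonal flow at the points where the first derivative vanishes, uniformly over smooth bodies.
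\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex bodies and extremal positions}

Let $K\subset\R^n$, $n\ge2$, be a \emph{convex body}, that is, a compact convex set with nonempty interior. The \emph{positions} of $K$ are the bodies $TK$ with $T\in\SL(n,\R)$. Given a functional that is invariant under rigid motions, one may ask which position is the best.

In the classical examples the best position is unique up to rotations, and it can be recognized by the isotropy of a suitable measure. For the inradius this is John's theorem. It was proved for the surface area by Petty \cite{Petty}, and for the mean width by Giannopoulos and Milman \cite{GM}. For other functionals isotropy is still easily seen to be necessary, while its sufficiency and the uniqueness of the position are the real difficulty. An example is the volume of the intersection with a ball, considered by Artstein-Avidan and Katzin \cite{AAK}. Bochi \cite{Bochi} proved uniqueness for it when $K$ is planar and centrally symmetric.

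We are concerned with two functionals of mathematical physics \cite{PS}. The first is the \emph{principal frequency}, by which we mean the lowest Dirichlet eigenvalue of the Laplacian. The second is the \emph{torsional rigidity}
\[
\tau(K)\coloneqq\int_K u ,\qquad\text{where $-\Delta u=1$ in the interior of $K$ and $u=0$ on $\partial K$.}
\]
Their behavior under linear maps was studied by P\'olya and Schiffer \cite{Polya,PSch}; see \cite{LS} for higher dimensions and higher eigenvalues. The method of these papers, transplantation of test functions, bounds the frequency of $TK$ from above and its rigidity from below. To show that a position is the best one, we need bounds in the opposite direction. Steiner symmetrization provides them only for special classes, such as triangles and parallelograms.

Recently Faifman and Polterovich \cite{FP}, answering a question of Schmuckenschl\"ager, proved that the position of least principal frequency is unique. They showed that the frequency of $P^tK$ is a strictly log-convex function of $t$ for every positive definite $P\ne\Id$ in $\SL(n,\R)$. Their proof obtains the eigenvalue from the long-time behavior of Brownian motion, and is related to the Gaussian (B)-theorem of \cite{CFM}. To our knowledge, the companion problem has remained open, even in the plane:

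\begin{question}\label{q.main}
Does every convex body have only one position of largest torsional rigidity, up to rotations? Is this position characterized by an isotropy condition?
\end{question}

For centrally symmetric bodies one can approach this through the (B)-theorem, by integrating the heat content over time. For general bodies that theorem does not apply, and long-time asymptotics do not help, since all times contribute to $\tau$. We answer both parts of Question~\ref{q.main} affirmatively, by a method that does not involve Gaussian measures and that also sharpens the result of \cite{FP}.

\subsection{Optimal positions}

Fix $q\in[1,2]$, and let $\Omega$ be the interior of $K$. The \emph{generalized principal frequency} of $K$ is
\begin{equation}\label{e.lambda}
\lambda^{(q)}(K)\coloneqq\min\Bigl\{\int_\Omega|\nabla v|^2 \;;\; v\in H^1_0(\Omega),\ \|v\|_q=1\Bigr\}.
\end{equation}
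Thus $\lambda^{(1)}=1/\tau$, and $\lambda^{(2)}$ is the principal frequency. We say that $K$ is in \emph{$q$-optimal position} if $\lambda^{(q)}(K)\le\lambda^{(q)}(TK)$ for all $T\in\SL(n,\R)$.

\begin{theorem}\label{t.unique}
Let $K\subset\R^n$ be a convex body and let $1\le q\le 2$. There exists $T\in\SL(n,\R)$ such that $TK$ is in $q$-optimal position, and $T$ is unique up to left multiplication by a rotation.
\end{theorem}

\subsection{Convexity of the frequency function}

For a positive definite matrix $P$, let
\[
\Lambda_K(P)\coloneqq\min\Bigl\{\int_\Omega|P\nabla v|^2 \;;\; v\in H^1_0(\Omega),\ \|v\|_q=1\Bigr\}.
\]
If $T$ is invertible and $|T|\coloneqq(T^*T)^{1/2}$, a change of variables gives
\begin{equation}\label{e.change}
\lambda^{(q)}(TK)=\lvert\det T\rvert^{1-2/q}\,\Lambda_K\bigl(|T|^{-1}\bigr).
\end{equation}
Put
\[
\kappa\coloneqq\frac{2q}{q+4},
\]
so that $\kappa=2/5$ for the torsional rigidity and $\kappa=2/3$ for the principal frequency. The \emph{frequency function} of $K$ is
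\[
F_K(p)\coloneqq\Lambda_K\bigl(\diag(p_1^{1/\kappa},\dots,p_n^{1/\kappa})\bigr)^{\kappa/2},\qquad p\in(0,\infty)^n .
\]
It is homogeneous of degree $1$. It is also strictly increasing in each variable, because no partial derivative of a nonzero element of $H^1_0(\Omega)$ vanishes identically. Our central result is:

\begin{theorem}\label{t.convex}
For every convex body $K\subset\R^n$ and every $q\in[1,2]$, the function $F_K$ is convex.
\end{theorem}

Uniqueness is a quick consequence. We write $\one=(1,\dots,1)$, and perform operations on points of $(0,\infty)^n$ coordinatewise.

\begin{proof}[Proof of Theorem~\ref{t.unique}]
The function $\Lambda_K$ is continuous, because $\Lambda_K(P')\le\|P'P^{-1}\|^2\Lambda_K(P)$. The one-dimensional Poincar\'e inequality along a top eigenvector of $P$, followed by H\"older's inequality, bounds $\Lambda_K(P)/\|P\|^2$ from below by a positive constant. Hence a $q$-optimal position exists.

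Suppose that $K$ and $TK$ are both $q$-optimal; we must show that $T$ is a rotation. By the singular value decomposition, we may assume that $T=\diag(p_i^{-1/\kappa})$ with $\prod p_i=1$. Then $F_K(p)=F_K(\one)$. If $p\ne\one$, strict monotonicity and Theorem~\ref{t.convex} give
\[
F_K(\sqrt p)<F_K\bigl(\tfrac12(\one+p)\bigr)\le F_K(\one).
\]
Since $\prod\sqrt{p_i}=1$, this contradicts the optimality of $K$.
\end{proof}

\begin{remark}
The same two inequalities, applied to $p/F_K(p)$ and $p'/F_K(p')$, show that $F_K(\sqrt{pp'})^2<F_K(p)F_K(p')$ unless $p$ and $p'$ are proportional. For $q=2$ this recovers the strict log-convexity proved in \cite{FP}.
\end{remark}

\subsection{Isotropy and a reverse P\'olya inequality}

Let $u=u_K$ be the positive minimizer in \eqref{e.lambda}, and consider the positive definite matrix of trace one
\[
\Gamma_K\coloneqq\frac1{\lambda^{(q)}(K)}\int_\Omega\nabla u\otimes\nabla u .
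\]

\begin{theorem}\label{t.bounds}
For every convex body $K\subset\R^n$, every $q\in[1,2]$ and every $T\in\SL(n,\R)$,
\begin{equation}\label{e.bounds}
\Bigl(\tr\bigl(\Gamma_K|T|^{-\kappa}\bigr)\Bigr)^{2/\kappa}\le\frac{\lambda^{(q)}(TK)}{\lambda^{(q)}(K)}\le\tr\bigl(\Gamma_K|T|^{-2}\bigr).
\end{equation}
Moreover, $K$ is in $q$-optimal position if and only if $\Gamma_K=\frac1n\Id$.
\end{theorem}

The upper bound is P\'olya's transplantation inequality; the lower bound is new. Suppose, for instance, that the symmetry group of $K$ acts irreducibly, as it does for regular polytopes and $\ell_r$ balls. Then $\Gamma_K=\frac1n\Id$ for every $q$. If $s_1,\dots,s_n$ are the singular values of $T^{-1}$, we obtain
\[
\Bigl(\frac1n\sum s_i^{2/5}\Bigr)^{5}\le\frac{\tau(K)}{\tau(TK)}\le\frac1n\sum s_i^2,
\qquad
\Bigl(\frac1n\sum s_i^{2/3}\Bigr)^{3}\le\frac{\lambda^{(2)}(TK)}{\lambda^{(2)}(K)}\le\frac1n\sum s_i^2 .
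\]
Log-convexity corresponds to the limit $\kappa\to0$, in which the left-hand sides become $1$. For the principal frequency, our exponent cannot be improved:

\begin{proposition}\label{p.sharp}
Let $q=2$, and replace $\kappa$ by any number $\sigma>2/3$. Then the lower bound in \eqref{e.bounds} fails, for a suitable $T$,
\begin{enumerate}
\item\label{i.triangle} for some triangle in $\R^2$;
\item\label{i.simplex} for the regular simplex in $\R^n$, whenever $n$ is large enough.
\end{enumerate}
\end{proposition}

\subsection{Outline of the argument and plan of the paper}

We take the overall scheme from \cite{Bochi}. There, the functional is restricted to a diagonal flow and differentiated twice for regular bodies. Convexity of the body removes the finer boundary data from the second derivative, and what is left has a definite sign \emph{provided that the first derivative vanishes}. The estimate is uniform in the body, so its strictness survives approximation.

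Our version of this estimate is Proposition~\ref{p.key}, and its proof needs different tools. The second derivative of $\Lambda_K$ involves the variation $v$ of the minimizer, which is not explicit. We write $v$ as the effect of moving $u$ along a gradient field tangent to $\partial K$, plus a correction $uz$ that compensates for the change of volume. Such representations, combined with Bochner's formula, are the basis of the $L^2$ method of \cite{CFM,KM}. The idea of gaining a constant by working with the partial derivatives of the potential comes from \cite{CFM}. The curvature of $\partial K$ enters with a favorable sign and is dropped. The concavity properties of $u$ then allow us to bound the second variation at $v$ from below by a positive term plus a fraction of the second variation at $uz$. When the first derivative vanishes, the latter can be absorbed.

All this is done in Section~\ref{s.derivatives}. Theorem~\ref{t.convex} is deduced in Section~\ref{s.convex}, and Proposition~\ref{p.sharp} is proved in Section~\ref{s.sharp}. Section~\ref{s.positions} contains the proof of Theorem~\ref{t.bounds} and an application to the affine Laplacian. Some open questions are listed in Section~\ref{s.questions}.

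\section{Derivatives of the frequency for smooth bodies}\label{s.derivatives}

\subsection{The minimizer}

Besides standard elliptic theory, we use two known facts, valid for every convex body and every $q\in[1,2]$.

\begin{enumerate}[label={\upshape(F\arabic*)}]
\item Problem \eqref{e.lambda} has a unique nonnegative minimizer $u$. It is smooth and positive in $\Omega$, and $-\Delta u=\lambda u^{q-1}$, where $\lambda=\lambda^{(q)}(K)$. Every positive $v\in H^1_0(\Omega)$ that solves $-\Delta v=\mu v^{q-1}$ for some constant $\mu$ is a multiple of $u$. This is classical for $q=1,2$; see \cite{BO,BF} for the other values.
\item If $q<2$, then $u^{1-q/2}$ is concave (Makar-Limanov \cite{ML} for $n=2$ and $q=1$, Kennington \cite{Ken} in general). If $q=2$, then $\log u$ is concave (Brascamp and Lieb \cite{BL}).
\end{enumerate}

In the rest of this section, $\partial K$ is of class $C^\infty$, with outer unit normal $\nu$. Integrals are over $\Omega$ unless indicated otherwise, and $C$ denotes constants that may depend on $K$ and $q$. By Schauder theory and Hopf's lemma, $u\in C^2(\overline\Omega)$ and $\nabla u$ is a nonzero multiple of $\nu$ on $\partial K$. So $u$ is comparable to the distance to the boundary, and Hardy's inequality reads
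\begin{equation}\label{e.Hardy}
\|v/u\|_2\le C\|\nabla v\|_2,\qquad v\in H^1_0(\Omega).
\end{equation}

For matrices we write $A:B=\tr(A^*B)$, and in this section $|A|^2=A:A$. Define
\[
c\coloneqq1-\frac q2\in\bigl[0,\tfrac12\bigr],\qquad f\coloneqq\lambda u^{q-2},\qquad \xi\coloneqq-\nabla\log u,\qquad M\coloneqq-\nabla^2\log u .
\]
The functions $uf$, $u\xi$ and $u^2M$ are bounded. The equation for $u$ and the property (F2) take the form
\begin{equation}\label{e.M}
\tr M=|\xi|^2+f,\qquad M\ge c\,\xi\otimes\xi .
\end{equation}
Weighted integrals are denoted by $\av{\phi}\coloneqq\int\phi\,u^2$.

\begin{lemma}\label{l.parts}
Let $Y$ be a $C^1$ vector field on $\Omega$ such that $uY$ and $u^2(\dv Y-2\xi\cdot Y)$ are integrable. Then $\av{\dv Y-2\xi\cdot Y}=0$.
\end{lemma}

\begin{proof}
We have $u^2(\dv Y-2\xi\cdot Y)=\dv(u^2Y)$. Integrate this against the compactly supported cutoff $\min\{1,(u/\epsilon-1)^+\}$. The result is at most $C\int_{\{u<2\epsilon\}}u|Y|$ in absolute value. Let $\epsilon\to0$.
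\end{proof}

By \eqref{e.Hardy}, the symmetric bilinear form
\[
Q(v,w)\coloneqq\int\bigl(\nabla v\cdot\nabla w-(q-1)fvw\bigr)
\]
is continuous on $H^1_0(\Omega)$. If $v=u\varphi\in H^1_0(\Omega)$, then
\begin{equation}\label{e.fphi}
\av{f\varphi^2}=\av{\varphi^2|\xi|^2-2\varphi\,\xi\cdot\nabla\varphi}.
\end{equation}
Indeed, for $v\in C_c^\infty(\Omega)$ this is Lemma~\ref{l.parts} with $Y=\varphi^2\xi$, and both sides are continuous in $v$ by \eqref{e.Hardy}. Since $\nabla v=u(\nabla\varphi-\varphi\xi)$, it follows that $\int|\nabla v|^2=\av{|\nabla\varphi|^2+f\varphi^2}$, and so
\begin{equation}\label{e.Q}
Q(v,v)=\av{|\nabla\varphi|^2+2cf\varphi^2}\ge2c\int|\nabla v|^2 .
\end{equation}

\subsection{Differentiability of the frequency}

Given a symmetric matrix $A$, define
\[
J(v)\coloneqq2\int|A\nabla u|^2-4\int A\nabla u\cdot\nabla v+Q(v,v),\qquad v\in H^1_0(\Omega).
\]

\begin{proposition}\label{p.formulas}
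The function $\Lambda_K$ is smooth near $\Id$, and $L(t)\coloneqq\Lambda_K(e^{-tA})$ satisfies
\[
L'(0)=-2\int A\nabla u\cdot\nabla u,\qquad L''(0)=2J(v)\quad\text{for some }v\in H^1_0(\Omega).
\]
\end{proposition}

\begin{proof}
Fix $r>n$. The space $\cW\coloneqq W^{2,r}(\Omega)\cap H^1_0(\Omega)$ embeds compactly in $C^1(\overline\Omega)$, and $\|v/u\|_\infty\le C\|v\|_{C^1}$ for $v\in\cW$. Hence, for each $\theta\ge0$, the map $v\mapsto(u+v)^\theta=u^\theta(1+v/u)^\theta$ is smooth from a neighborhood of $0$ in $\cW$ to $L^\infty(\Omega)$. Therefore
\[
\Phi(P,v,\mu)\coloneqq\Bigl(\dv\bigl(P^2\nabla(u+v)\bigr)+\mu(u+v)^{q-1},\ \int(u+v)^q-1\Bigr)\in L^r(\Omega)\times\R
\]
is smooth near its zero $(\Id,0,\lambda)$. Its derivative there with respect to the last two variables is
\[
(v,\mu)\mapsto\Bigl(\Delta v+(q-1)fv+\mu u^{q-1},\ q\int u^{q-1}v\Bigr),
\]
a compact perturbation of the isomorphism $(v,\mu)\mapsto(\Delta v,\mu)$. If $(v,\mu)$ is in the kernel, then testing with $v$ gives $Q(v,v)=0$. By \eqref{e.Q}, $v$ is a multiple of $u$, so $v=0$ and $\mu=0$. Thus the derivative is invertible.

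The implicit function theorem yields positive normalized solutions that depend smoothly on $P$. By (F1) for the body $P^{-1}K$, they are the minimizers for $\Lambda_K(P)$. So $\Lambda_K$ is smooth near $\Id$.

Let $u_t$ be the minimizer for $P=e^{-tA}$, and let dots denote derivatives at $t=0$. Differentiating $\int u_t^q=1$ and using the equation for $u$, we get
\[
\int\nabla u\cdot\nabla\dot u=0,\qquad\int\nabla u\cdot\nabla\ddot u=-(q-1)\int f\dot u^2 .
\]
Differentiating $L(t)=\int e^{-2tA}\nabla u_t\cdot\nabla u_t$ now gives both formulas, with $v=\dot u$.
\end{proof}

\subsection{The key estimate}

\begin{proposition}\label{p.key}
Let $K$ be a convex body with smooth boundary, let $A$ be a symmetric matrix, and let $L(t)=\Lambda_K(e^{-tA})$. Then
\[
L'(0)=0\quad\Longrightarrow\quad L''(0)\ge2\kappa\int|A\nabla u|^2 .
\]
\end{proposition}

We prepare the proof in the next three subsections.

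\subsection{Representing variations by gradient fields}

Let $\cN$ be the space of those $\psi\in H^2(\Omega)$ with $\partial_\nu\psi=0$ on $\partial K$. By the regularity theory of the Neumann problem, $\cN\cap C^\infty(\overline\Omega)$ is dense in $\cN$, and
\begin{equation}\label{e.Neumann}
\|\psi\|_{H^2}\le C\bigl(\|\Delta\psi\|_2+\|\psi\|_{H^1}\bigr),\qquad\psi\in\cN .
\end{equation}
We write $H\coloneqq\nabla^2u$ and, for $\psi\in\cN$,
\[
X\coloneqq\nabla\psi,\qquad S\coloneqq\nabla^2\psi,\qquad d\coloneqq\Delta\psi,\qquad h\coloneqq X\cdot\nabla u .
\]
Then $\dv S=\nabla d$ and $\nabla h=S\nabla u+HX$. Since $X$ is tangent to the boundary and $\nabla u$ is normal to it, $\psi\mapsto h$ is a bounded map from $\cN$ to $H^1_0(\Omega)$.

\begin{lemma}\label{l.represent}
Let $v\in C_c^\infty(\Omega)$ satisfy $\int u^{q-1}v=0$. Then there is $\psi\in\cN\cap C^\infty(\Omega)$ such that
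\begin{equation}\label{e.represent}
v=uz-h,\qquad\text{where } z\coloneqq-d/q .
\end{equation}
Moreover, $uz\in H^1_0(\Omega)$ and $u\nabla S\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
For $\theta\in[0,q]$ let $\mathcal D_\theta\psi\coloneqq d+\theta h/u$. By \eqref{e.Hardy}, this is a norm-continuous family of bounded operators $\cN\to L^2(\Omega)$. We claim that
\begin{equation}\label{e.apriori}
\|\psi\|_{H^2}\le C\bigl(\|\mathcal D_\theta\psi\|_2+\|\psi\|_{H^1}\bigr).
\end{equation}
For every vector field $Y$ of class $H^1_0$ we have $\int S:DY=\int d\,\dv Y$. Taking $Y=h\nabla u$,
\[
\int S\nabla u\cdot\nabla h-\int d\,\nabla u\cdot\nabla h=\int h\,(d\,\Delta u-S:H).
\]
On the left, substitute $S\nabla u=\nabla h-HX$ and $d=\mathcal D_\theta\psi-\theta h/u$. We get
\[
\int|\nabla h|^2-\theta\int h\,\xi\cdot\nabla h=\int\bigl(HX+(\mathcal D_\theta\psi)\nabla u\bigr)\cdot\nabla h+\int h\,(d\,\Delta u-S:H).
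\]
Now $-\int h\,\xi\cdot\nabla h=\frac12\int h^2\tr M\ge0$; this identity extends from $C_c^\infty$ to $H^1_0$ by \eqref{e.Hardy}. Hence
\[
\|\nabla h\|_2^2\le C\bigl(\|\mathcal D_\theta\psi\|_2^2+\|\psi\|_{H^1}\|\psi\|_{H^2}\bigr).
\]
Also $\|d\|_2\le\|\mathcal D_\theta\psi\|_2+C\|\nabla h\|_2$. Inserting these bounds in \eqref{e.Neumann} and using Young's inequality, we obtain \eqref{e.apriori}.

As $H^2$ embeds compactly in $H^1$, each $\mathcal D_\theta$ has closed range and finite-dimensional kernel. Along a continuous family of such operators the index is constant, and the Neumann Laplacian $\mathcal D_0$ has index $0$. So $\mathcal D_q$ has index $0$. Furthermore,
\[
\int u^q\chi\,\mathcal D_q\psi=-\int u^q\,\nabla\chi\cdot\nabla\psi\qquad\text{for all }\chi\in H^1(\Omega).
\]
The choice $\chi=\psi$ shows that the kernel of $\mathcal D_q$ consists of the constants, so the range has codimension one. The choice $\chi=1$ shows that the range is the orthogonal complement of $u^q$.

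We can therefore solve $\mathcal D_q\psi=-qv/u$, which is \eqref{e.represent}. The solution is smooth in $\Omega$ by interior regularity. Next, $uz=v+h\in H^1_0(\Omega)$ and $z\in L^2$, so $u\nabla d\in L^2$. Thus the field $uX$, which is of class $H^1_0$, satisfies
\[
\Delta(uX)=u\nabla d+2S\nabla u+(\Delta u)X\in L^2 .
\]
It follows that $uX\in H^2$, and hence $u\nabla S\in L^2$.
\end{proof}

\subsection{A geometric inequality}

The following formulas describe inner variations of the energy. The curvature of the boundary appears in the last one, and convexity allows us to discard it. Let
\[
\ell\coloneqq\tfrac12|\nabla u|^2-\tfrac\lambda qu^q,\qquad\text{so that}\qquad\nabla\ell=H\nabla u+(\Delta u)\nabla u .
\]

\begin{lemma}\label{l.inner}
For all $\psi\in\cN$ and $w\in H^1_0(\Omega)$,
\begin{align}
\int A\nabla u\cdot\nabla h&=\int A\nabla u\cdot\bigl(S\nabla u-\tfrac12d\,\nabla u\bigr),\label{e.inner1}\\
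Q(h,w)&=\int\bigl[(2S\nabla u-d\,\nabla u)\cdot\nabla w-d\,w\,\Delta u\bigr],\label{e.inner2}\\
Q(h,h)&\ge\int\bigl[3|S\nabla u|^2-2d\,S\nabla u\cdot\nabla u+\ell\,(d^2-|S|^2)\bigr].\label{e.inner3}
\end{align}
\end{lemma}

\begin{proof}
All terms are continuous on $\cN\times H^1_0(\Omega)$, so we may assume that $\psi\in C^\infty(\overline\Omega)$ and $w\in C_c^\infty(\Omega)$.

We have $A\nabla u\cdot HX=\frac12X\cdot\nabla(A\nabla u\cdot\nabla u)$. Since $X\cdot\nu=0$, integration by parts gives \eqref{e.inner1}. Next, $\nabla\Delta u=-(q-1)f\nabla u$, and therefore
\[
\Delta h+(q-1)fh=2S:H+\nabla d\cdot\nabla u=\dv(2S\nabla u-d\,\nabla u)+d\,\Delta u .
\]
Multiplying by $-w$ and integrating, we get \eqref{e.inner2}, which then holds for all $w\in H^1_0(\Omega)$. For $w=h$ it says that
\begin{equation}\label{e.R}
Q(h,h)=\int\bigl[2|S\nabla u|^2-d\,S\nabla u\cdot\nabla u+R\bigr],\quad\text{where } R\coloneqq2S\nabla u\cdot HX-d\,X\cdot\nabla\ell .
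\end{equation}
Consider the vector field
\[
Z\coloneqq(S\nabla u\cdot\nabla u)X-(SX\cdot\nabla u)\nabla u+\ell\,(SX-d\,X),
\]
which is of class $C^1(\overline\Omega)$. The divergences of its three terms are
\begin{gather*}
d\,S\nabla u\cdot\nabla u+\nabla^3\psi(X,\nabla u,\nabla u)+2S\nabla u\cdot HX,\\
-\nabla^3\psi(X,\nabla u,\nabla u)-|S\nabla u|^2-SX\cdot\nabla\ell,\\
(SX-d\,X)\cdot\nabla\ell+\ell\,(|S|^2-d^2).
\end{gather*}
Hence
\[
\dv Z=R+d\,S\nabla u\cdot\nabla u-|S\nabla u|^2-\ell\,(d^2-|S|^2).
\]
On the boundary $\ell=\frac12|\nabla u|^2$, so $Z\cdot\nu=-\frac12|\nabla u|^2\,SX\cdot\nu$. Differentiating $X\cdot\nu=0$ along $X$ gives $-SX\cdot\nu=X\cdot D_X\nu$, which is nonnegative because $K$ is convex. Thus $\int\dv Z\ge0$. Together with \eqref{e.R}, this proves \eqref{e.inner3}.
\end{proof}

\subsection{Rewriting the second derivative}

Let $v$, $\psi$ and $z$ be as in Lemma~\ref{l.represent}. Introduce the symmetric matrix field $B\coloneqq A-cz\,\Id$ and the vector fields
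\begin{gather*}
a\coloneqq A\xi,\qquad b\coloneqq z\xi,\qquad s\coloneqq S\xi,\qquad g\coloneqq\nabla z,\\
\eta\coloneqq B\xi=a-cb,\qquad\omega\coloneqq s+\tfrac q2\,g=s+(1-c)g .
\end{gather*}
Each of these vector fields belongs to $L^2$ after multiplication by $u$. Note that $\dv S=-qg$.

\begin{lemma}\label{l.weighted}
We have
\begin{align}
\av{M:B^2}&=\av{2|\eta|^2+2c\,\eta\cdot g},\label{e.BB}\\
\av{M:SB}&=\av{2\eta\cdot\omega+c\,s\cdot g},\label{e.SB}\\
\tfrac12\av{(f-|\xi|^2)|S|^2}&=\av{M:S^2-2|s|^2-q\,s\cdot g},\label{e.Rellich}\\
\av{|\omega|^2}&\ge\tfrac12\av{M:S^2}.\label{e.Bochner}
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l.parts} four times. In each case its hypotheses hold because $z$, $S$ and $u\nabla S$ are in $L^2$, while $u\xi$ and $u^2M$ are bounded. The first three statements come from \eqref{e.M} and the formulas
\begin{align*}
\dv(B^2\xi)&=M:B^2-2c\,\eta\cdot g,\\
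\dv(SB\xi)&=M:SB-q\,\eta\cdot g-c\,s\cdot g,\\
\dv\bigl(S^2\xi-\tfrac12|S|^2\xi\bigr)&=M:S^2-q\,s\cdot g-\tfrac12|S|^2\tr M .
\end{align*}
In the last line we used the symmetry of $\nabla^3\psi$.

For \eqref{e.Bochner}, let $\mathcal L\coloneqq\Delta-2\xi\cdot\nabla$. The components of $X$ satisfy $\mathcal LX_i=-2\omega_i$, so Bochner's formula reads
\[
\tfrac12\mathcal L|\nabla X_i|^2=|\nabla^2X_i|^2-2\nabla X_i\cdot\nabla\omega_i+2M\nabla X_i\cdot\nabla X_i .
\]
Summing over $i$, we find that $Y\coloneqq\frac12\nabla|S|^2+2S\omega$ satisfies
\[
\dv Y-2\xi\cdot Y=|\nabla S|^2+2M:S^2-4|\omega|^2 .
\]
Integrate and drop the term $|\nabla S|^2$.
\end{proof}

\begin{lemma}\label{l.J}
We have
\begin{align}
J(v)&\ge\av{M:S^2+|s+g|^2+2c\,s\cdot g+4\eta\cdot(s+g)+2|\eta|^2},\label{e.Jv}\\
c\,J(uz)+q\av{|a|^2}&=\av{2|\eta|^2+4c\,\eta\cdot g+c|g|^2}.\label{e.Jz}
\end{align}
\end{lemma}

\begin{proof}
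We use the substitutions
\begin{gather*}
A\nabla u=-ua,\qquad S\nabla u=-us,\qquad d\,\nabla u=q\,ub,\qquad\nabla(uz)=u(g-b),\\
\Delta u=-fu,\qquad\ell=u^2\bigl(\tfrac12|\xi|^2-\tfrac1qf\bigr),
\end{gather*}
and the identity $\av{fz^2}=\av{|b|^2-2b\cdot g}$, which is \eqref{e.fphi}. Formulas \eqref{e.Q} and \eqref{e.inner2} become
\begin{align}
Q(uz,uz)&=\av{|g|^2+2c|b|^2-4c\,b\cdot g},\label{e.Qz}\\
Q(h,uz)&=\av{(2s+qb)\cdot(b-g)-qfz^2}=\av{2s\cdot b-2s\cdot g+q\,b\cdot g}.\notag
\end{align}
From \eqref{e.inner3}, the inequality $1/q\ge1/2$, and \eqref{e.Rellich}, we get
\begin{align*}
Q(h,h)&\ge\av{3|s|^2+2q\,s\cdot b+\tfrac{q^2}2|b|^2-qfz^2+\tfrac12(f-|\xi|^2)|S|^2}\\
&=\av{M:S^2+|s|^2-q\,s\cdot g+2q\,s\cdot b+2q\,b\cdot g-qc|b|^2}.
\end{align*}
Since $v=uz-h$ and $q=2-2c$, these three relations combine to give
\begin{equation}\label{e.Qv}
Q(v,v)\ge\av{M:S^2+|s+g|^2+2c\,s\cdot g-4c\,b\cdot(s+g)+2c^2|b|^2}.
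\end{equation}
As for the linear terms, direct substitution and \eqref{e.inner1} give
\[
\int A\nabla u\cdot\nabla(uz)=\av{a\cdot(b-g)},\qquad\int A\nabla u\cdot\nabla h=\av{a\cdot(s+\tfrac q2b)} .
\]
Therefore
\begin{align*}
J(v)&=\av{2|a|^2+4a\cdot(s+g-cb)}+Q(v,v),\\
J(uz)&=\av{2|a|^2+4a\cdot(g-b)}+Q(uz,uz).
\end{align*}
Insert \eqref{e.Qv} and \eqref{e.Qz}, and collect terms using $\eta=a-cb$ and $2c+q=2$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.key}}

\medskip\noindent\textbf{Step 1.} We show that, for $v$ and $z$ as in Lemma~\ref{l.represent},
\begin{equation}\label{e.main}
3J(v)\ge c\,J(uz)+q\int|A\nabla u|^2 .
\end{equation}
In \eqref{e.Jv}, write $s+g=\omega+cg$ and apply \eqref{e.Bochner}:
\[
J(v)\ge\av{\tfrac32M:S^2+4\eta\cdot\omega+2c\,s\cdot g+2|\eta|^2+4c\,\eta\cdot g+2c\,\omega\cdot g+c^2|g|^2}.
\]
Let $N\coloneqq S+\frac23B$. By \eqref{e.BB} and \eqref{e.SB},
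\[
\tfrac32\av{M:N^2}=\av{\tfrac32M:S^2+4\eta\cdot\omega+2c\,s\cdot g+\tfrac43|\eta|^2+\tfrac43c\,\eta\cdot g}.
\]
Put $y\coloneqq N\xi=s+\frac23\eta$, so that $\omega=y-\frac23\eta+(1-c)g$. The last two displays yield
\begin{align*}
J(v)&\ge\av{\tfrac32M:N^2+\tfrac23|\eta|^2+\tfrac83c\,\eta\cdot g+2c\,\omega\cdot g+c^2|g|^2}\\
&=\av{\tfrac32M:N^2+2c\,y\cdot g+\tfrac23|\eta|^2+\tfrac43c\,\eta\cdot g+(2c-c^2)|g|^2}.
\end{align*}
The matrix $N$ is symmetric, so the concavity property in \eqref{e.M} gives $M:N^2\ge c|y|^2$. Also $\frac32|y|^2+2y\cdot g\ge-\frac23|g|^2$. Hence
\[
J(v)\ge\tfrac13\av{2|\eta|^2+4c\,\eta\cdot g+c|g|^2}+(c-c^2)\av{|g|^2}.
\]
The last term is nonnegative, and \eqref{e.main} follows from \eqref{e.Jz}.

\medskip\noindent\textbf{Step 2.} Now we use the hypothesis $L'(0)=0$, that is, $\int A\nabla u\cdot\nabla u=0$. Let $V$ be the closed hyperplane of $H^1_0(\Omega)$ defined by $\int u^{q-1}v=0$. For $v\in V$ we have $Q(u,v)=(2-q)\lambda\int u^{q-1}v=0$, and therefore
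\[
J(v+tu)=J(v)+t^2Q(u,u)\ge J(v)\qquad\text{for all }t\in\R .
\]
So the infimum $m$ of $J$ over $H^1_0(\Omega)$ equals its infimum over $V$, and hence over the dense subset $V\cap C_c^\infty(\Omega)$.

If $c=0$, then \eqref{e.main} directly gives $m\ge\frac23\int|A\nabla u|^2$. If $c>0$, then $m$ is finite by \eqref{e.Q}, and \eqref{e.main} gives $3m\ge cm+q\int|A\nabla u|^2$. Since $q/(3-c)=\kappa$, in both cases
\[
m\ge\kappa\int|A\nabla u|^2 .
\]
Finally, $L''(0)\ge2m$ by Proposition~\ref{p.formulas}. \qed

\section{Proof of the convexity Theorem~\ref{t.convex}}\label{s.convex}

\subsection{Smooth bodies}

Let $p\in(0,\infty)^n$ and $K'\coloneqq\diag(p_i^{-1/\kappa})K$. By \eqref{e.change}, there is a number $\gamma(p)>0$, independent of $K$, such that
\begin{equation}\label{e.invariance}
F_K(pp')=\gamma(p)\,F_{K'}(p')\qquad\text{for all }p'\in(0,\infty)^n .
\end{equation}
Suppose that $\partial K$ is smooth. Then so is $\partial K'$. Hence $F_K$ is smooth by Proposition~\ref{p.formulas}, and it suffices to prove that its Hessian at $\one$ is positive semidefinite.

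Let $G(x)\coloneqq\Lambda_K(\diag(e^{x_i}))$ and $m_i\coloneqq\int(\partial_iu)^2>0$. By Proposition~\ref{p.formulas}, $\partial_iG(0)=2m_i$. Take $\alpha\in\R^n$ with $\sum m_i\alpha_i=0$. Proposition~\ref{p.key}, with $A=-\diag(\alpha_i)$, gives
\[
D^2G(0)(\alpha,\alpha)\ge2\kappa\sum m_i\alpha_i^2 .
\]
The function $t\mapsto F_K(\one+t\alpha)^{2/\kappa}=G\bigl(\kappa^{-1}\log(\one+t\alpha)\bigr)$ has derivative zero at $t=0$, and its second derivative there is
\[
\frac1{\kappa^2}D^2G(0)(\alpha,\alpha)-\frac2\kappa\sum m_i\alpha_i^2\ge0 .
\]
So $D^2F_K(\one)$ is positive semidefinite on the hyperplane $\sum m_i\alpha_i=0$. The vector $\one$ is transverse to this hyperplane, and it lies in the kernel of $D^2F_K(\one)$ by homogeneity. Thus $D^2F_K(\one)\ge0$.

\subsection{Removing the regularity assumption}

Let $K$ be any convex body, translated so that the origin is an interior point. Choose convex bodies $K_j$ with smooth boundary such that $K\subset K_j\subset(1+1/j)K$. The functional $\lambda^{(q)}$ is monotone under inclusion and homogeneous under dilations, so $\lambda^{(q)}(TK_j)\to\lambda^{(q)}(TK)$ for every invertible $T$. The exponent $\kappa$ is the same for all bodies. By \eqref{e.change}, $F_K$ is the pointwise limit of the convex functions $F_{K_j}$, and Theorem~\ref{t.convex} is proved. \qed

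\section{Optimality of the exponent: Proof of Proposition~\ref{p.sharp}}\label{s.sharp}

Here $q=2$, so by homogeneity the condition $\det T=1$ in \eqref{e.bounds} is immaterial. The exponent $2/3$ is familiar from the asymptotics of thin triangles \cite{Freitas}. Crude estimates will be enough for us.

\begin{proof}[Proof of part (\ref{i.triangle})]
Let $K$ be the triangle defined by $x_1,x_2\ge0$ and $x_1+x_2\le1$, and let $\mu(\epsilon)\coloneqq\Lambda_K(\diag(\epsilon,1))$. By Hardy's inequality in $x_1$ and Wirtinger's inequality in $x_2$,
\[
\mu(\epsilon)\ge\inf_{0<x<1}\Bigl(\frac{\epsilon^2}{4x^2}+\frac{\pi^2}{(1-x)^2}\Bigr)\ge\pi^2+\inf_{x>0}\Bigl(\frac{\epsilon^2}{4x^2}+2\pi^2x\Bigr)\ge\pi^2+\epsilon^{2/3}.
\]
Comparison with the inscribed rectangle $[0,\sqrt\epsilon]\times[0,1-\sqrt\epsilon]$ shows that $\mu(\epsilon)\to\pi^2$ as $\epsilon\to0$.

Suppose that the lower bound in \eqref{e.bounds} holds with exponent $\sigma$ for all triangles. Applying it to the diagonal images of $K$, we see that $t\mapsto\mu(t^{1/\sigma})^{\sigma/2}$ has a supporting line at every $t>0$, and so is convex. As it tends to $\pi^\sigma$ at $0$, it is at most $\pi^\sigma+Ct$ for $t\le1$. Thus $\mu(\epsilon)\le\pi^2+O(\epsilon^\sigma)$, which is impossible for $\sigma>2/3$.
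\end{proof}

\begin{proof}[Proof of part (\ref{i.simplex})]
Let $K$ be a regular simplex with a vertex at $(1,0,\dots,0)$ and with opposite facet $\{0\}\times K_0$, centered at the origin. Write $\lambda=\lambda^{(2)}(K)$. The unit normals $\nu_i$ of the facets satisfy $\sum\nu_i\otimes\nu_i=\frac{n+1}n\Id$. The distances $\delta_i$ from a point of $K$ to the facet hyperplanes add up to $1$, so $\sum\delta_i^{-2}\ge(n+1)^3$. Summing Hardy's inequalities in the directions $\nu_i$, we get $\lambda\ge n^3/4$. Also $\lambda\ge\lambda^{(2)}(K_0)$, because $K\subset[0,1]\times K_0$.

Fix $r>1$ and let $P\coloneqq\diag(r^{3/2},1,\dots,1)$. For $n>r$ the simplex contains the prism $[0,r/n]\times(1-r/n)K_0$. Hence, as $n\to\infty$,
\[
\frac{\Lambda_K(P)}\lambda\le\Bigl(1-\frac rn\Bigr)^{-2}+\frac{\pi^2rn^2}\lambda\le1+\frac{(2+4\pi^2)r}n+o\Bigl(\frac1n\Bigr).
\]
Since $\Gamma_K=\frac1n\Id$ by symmetry, the lower bound with exponent $\sigma$ would be
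\[
\Bigl(1+\frac{r^{3\sigma/2}-1}n\Bigr)^{2/\sigma}=1+\frac{2(r^{3\sigma/2}-1)}{\sigma n}+o\Bigl(\frac1n\Bigr).
\]
As $3\sigma/2>1$, the two estimates are incompatible if we choose first $r$ and then $n$ large.
\end{proof}

\section{Analysis of optimal positions}\label{s.positions}

\subsection{Characterization by isotropy}

\begin{proof}[Proof of Theorem~\ref{t.bounds}]
After a rotation of the coordinates, $|T|^{-1}=\diag(p_i^{1/\kappa})$ for some $p$. Let $\gamma_i$ be the diagonal entries of $\Gamma_K$. Using $u_K$ as a test function, we get
\[
F_K(x)\le F_K(\one)\Bigl(\sum\gamma_i\,x_i^{2/\kappa}\Bigr)^{\kappa/2}\qquad\text{for all }x\in(0,\infty)^n,
\]
with equality at $x=\one$. For $x=p$ this is the upper bound in \eqref{e.bounds}. By Theorem~\ref{t.convex}, $F_K$ has an affine minorant that touches it at $\one$. This minorant also touches the smooth right-hand side from below, so it is the linearization of the latter. In other words,
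\[
F_K(x)\ge F_K(\one)\sum\gamma_i\,x_i .
\]
For $x=p$ this is the lower bound.

If $\Gamma_K=\frac1n\Id$, then the left-hand side of \eqref{e.bounds} is at least $1$ by the inequality of arithmetic and geometric means, so $K$ is $q$-optimal. Conversely, let $K$ be $q$-optimal, and choose $T$ with $|T|^{-2}=(\det\Gamma_K)^{1/n}\Gamma_K^{-1}$. The upper bound gives $n(\det\Gamma_K)^{1/n}\ge1=\tr\Gamma_K$, which forces $\Gamma_K=\frac1n\Id$.
\end{proof}

\begin{remark}
Convexity cannot be dropped. An ellipse with semiaxes $e^t$ and $e^{-t}$ has torsional rigidity $\pi/(8\cosh2t)$. Let $U$ be the disjoint union of two such ellipses with $t=1$ and perpendicular major axes. The gradient of its torsion function is isotropic, and $\tau(U)=\pi/(4\cosh2)<\pi/8$. On the other hand, $\tau(TU)>\pi/8$ if $T\in\SL(2,\R)$ makes one of the ellipses round. So isotropy is not sufficient. Uniqueness fails too. Indeed, $\tau(TU)$ is unchanged when $|T|$ is conjugated by a quarter turn, so a unique optimum would have $|T|=\Id$.
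\end{remark}

\subsection{Relation with the affine Laplacian}

For a nonzero $v\in H^1_0(\Omega)$, let
\[
E(v)\coloneqq\int_\Omega\nabla v\otimes\nabla v,\qquad\Sigma(v)\coloneqq\bigl(\det E(v)\bigr)^{1/n}E(v)^{-1}.
\]
The nonlocal operator $v\mapsto\dv(\Sigma(v)\nabla v)$ is the \emph{affine Laplacian} of Schindler and Tintarev \cite{ST}; see \cite{HJM} for the associated eigenvalue problem. Our results give uniqueness of positive solutions on convex domains, without assuming that they minimize an energy.

\begin{proposition}
Let $\Omega$ be the interior of a convex body $K$ and let $1\le q\le2$. There is exactly one positive $v\in H^1_0(\Omega)$ with $\|v\|_q=1$ such that $-\dv(\Sigma(v)\nabla v)=\mu v^{q-1}$ for some constant $\mu$.
\end{proposition}

\begin{proof}
Let $P$ be positive definite with determinant $1$, and let $w\coloneqq v\circ P$, a function on $P^{-1}\Omega$. Then $\Delta w=\dv(P^2\nabla v)\circ P$. Moreover, the matrix $E(w)=PE(v)P$ is scalar exactly when $P^2=\Sigma(v)$. By (F1) and Theorem~\ref{t.bounds}, the solutions are therefore the functions $u_{P^{-1}K}\circ P^{-1}$ for which $P^{-1}K$ is in $q$-optimal position. By Theorem~\ref{t.unique} and the polar decomposition, there is exactly one such $P$.
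\end{proof}

\section{Questions for further work}\label{s.questions}

\begin{enumerate}[label={\thesection.\arabic*.}]
\item What is the largest exponent for which Theorem~\ref{t.convex} holds when $q<2$? We have no reason to believe that $2/5$ is optimal for the torsional rigidity.
\item Does Theorem~\ref{t.unique} hold for subcritical exponents $q>2$? In that range $c$ is negative, and several terms that we discarded have the wrong sign.
\item Is the optimal position unique for the first eigenvalue of the $p$-Laplacian, or for the Newtonian capacity?
\item Among convex bodies of volume one in $1$-optimal position, which has the least torsional rigidity?
\end{enumerate}

\end{document}
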